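\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{topsep=0em,itemsep=0em,parsep=0em,label=$(\alph*)$}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\ESP}{ESP}
\DeclareMathOperator{\ERP}{ERP}
\DeclareMathOperator{\dimu}{\underline{dim}}

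\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{Lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{TheoremS}{Theorem}[section]
\newtheorem{LemmaS}[TheoremS]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{corollaryN}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Socle and radical levels of modules for the Kronecker algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK_r$ be the Kronecker algebra with $r\geq3$ arrows. The equal $d$-socle and equal $d$-radical properties of a regular module and of all its shifts are recorded by two integers $s$ and $t$. For every dimension vector we determine the pairs $(s,t)$ that belong to indecomposable modules, and those that belong to quasi-simple modules. We show that the modules with given $(s,t)$ form a wild category if and only if $s+t\geq3$, and a strictly wild one if and only if $3\leq s+t\leq 3r-2$. As consequences we obtain the dimension vectors in each equal socle stratum and the list of all types and widths of regular Auslander-Reiten components.
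\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and $\cK_r$ the path algebra of the Kronecker quiver with $r\geq3$ arrows. In characteristic $p>0$, its modules describe the modules of Loewy length $\leq2$ for an elementary abelian $p$-group $E_r$ of rank $r$. Worch \cite{Wo} carried the equal kernels and equal images properties of \cite{CFS} over to $\cK_r$. Following \cite{CFP}, Bissinger \cite{Bi1} extended them to chains
\[ \EKP=\ESP_1\subseteq\dots\subseteq\ESP_{r-1},\qquad \EIP=\ERP_1\subseteq\dots\subseteq\ERP_{r-1}\]
of modules with the equal $d$-socle and the equal $d$-radical property. Put $\Delta_d:=\ESP_d\setminus\ESP_{d-1}$ and $\nabla_d:=\ERP_d\setminus\ERP_{d-1}$, with $\ESP_0=\ERP_0=\emptyset$. The main theorem of \cite{Bi1} says that each $\Delta_d$ is wild, that $\ESP_d$ meets a regular Auslander-Reiten component $\cC$ in a cone, and that $\cC$ meets at most one $\Delta_d$ with $d>1$. This $d$ is called $m(\cC)$, and $m(\cC):=1$ if there is none. Dually one has $w(\cC)$. Thus there are at most $(r-1)^2$ types of components. A third invariant is Worch's width $\cW(\cC)$, the number of quasi-simple modules in $\cC$ outside $\EKP\cup\EIP$.

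It was later shown in \cite{Bi2} that every width occurs, and the roots for which \emph{all} indecomposable modules lie in $\EKP$ were found in \cite{Bi3}. Bissinger and Farnsteiner \cite{BF} studied the existence, in a given dimension, of relative projective modules, which are shifts of the modules in $\ESP_d$. These results do not tell us which dimension vectors occur in a stratum $\Delta_d$, or how the socle side and the radical side of one module restrict each other. We answer both questions completely.

Put $h:=r-2$, let $\langle-,-\rangle$ be the Euler-Ringel form, and write $\sigma(a,b):=(ra-b,a)$ and $(a,b)^*:=(b,a)$. Since $\sigma(1,r-1)=(1,1)$, the rules
\[ x_d:=(1,r-d)\quad(1\leq d\leq r-1),\qquad x_{i+h}:=\sigma x_i\quad(i\in\ZZ)\]
define a sequence of vectors. Let $\fX_i$ be the class of indecomposable modules of dimension vector $x_i$, and let $D$ be the standard duality. The \emph{socle level} and the \emph{radical level} of a regular module $M\neq0$ are
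\[ s(M):=\min\{i\in\ZZ\mid \Hom(X,M)=0\text{ for all }X\in\fX_i\},\qquad t(M):=s(DM).\]
For $1\leq d<r$ we have $M\in\ESP_d$ if and only if $s(M)\leq d$, and $M\in\ERP_d$ if and only if $t(M)\leq d$. The levels of a quasi-simple module determine $m$, $w$ and $\cW$ for its component. For a regular root $\delta$, that is, the dimension vector of an indecomposable regular module, we set
\[ s^-(\delta):=\min\{i\mid\langle x_i,\delta-x_i\rangle<0\},\quad s^+(\delta):=\min\{i\mid\langle\delta-x_i,\delta\rangle>0\},\quad t^\pm(\delta):=s^\pm(\delta^*).\]
For $s\leq s^+(\delta)$ and $t\leq t^+(\delta)$ we define, by a recursion that terminates (Lemma \ref{peel}),
\[ T(\delta,s):=\begin{cases}t^-(\delta)&\text{if }s\leq s^-(\delta),\\ \max\{t^-(\delta),\,T(\delta-x_{s-1},s-2h)\}&\text{if }s>s^-(\delta),\end{cases}\qquad S(\delta,t):=T(\delta^*,t).\]

\begin{TheoremA}
Let $\delta$ be a regular root and $s,t\in\ZZ$.
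\begin{enumerate}
\item There is an indecomposable module $M$ with $\dimu M=\delta$, $s(M)=s$ and $t(M)=t$ if and only if
\[ s\leq s^+(\delta),\qquad t\leq t^+(\delta),\qquad s\geq S(\delta,t),\qquad t\geq T(\delta,s).\tag{$*$}\]
\item If $(*)$ holds, then $M$ can be chosen quasi-simple, unless $\delta=\sum_{j=0}^{l-1}x_{s-1-2hj}$ for some $l\geq2$. In that case every such $M$ has quasi-length $l$.
\end{enumerate}
\end{TheoremA}

For the strata of \cite{Bi1} this takes the following form.

\begin{corollaryN}
Let $2\leq d<r$ and $a,b\geq1$. Then $\Delta_d$ contains an indecomposable module of dimension vector $(a,b)$ if and only if
\[ a^2+b^2-rab+(d-1)b\ \leq\ a\ \leq\ d(b-r+d).\]
\end{corollaryN}

For $d=2$ the left inequality is the negation of the condition in \cite{Bi3}. The right inequality is the usual determinantal bound, compare \cite{BF}.

Our second theorem refines the wildness statement of \cite{Bi1}. Let $\cL(s,t)$ be the class of regular modules with levels $(s,t)$, and let $R:=k\langle z_1,z_2\rangle$ be the free algebra.

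\begin{TheoremB}
Let $s,t\in\ZZ$.
\begin{enumerate}
\item $\cL(s,t)$ is non-empty if and only if $s+t\geq3$. In this case there is an exact functor $F\colon\modd R\to\modd\cK_r$ that sends non-zero modules into $\cL(s,t)$, and sends non-isomorphic indecomposable modules to quasi-simple modules in different components.
\item $\cL(s,t)$ contains a brick if and only if $3\leq s+t\leq3r-2$. In this case $F$ can be chosen fully faithful, so that $\cL(s,t)$ is strictly wild.
\end{enumerate}
\end{TheoremB}

\begin{corollaryN}
Let $1\leq m,w<r$ and $n\geq0$. There is a regular component with $(m(\cC),w(\cC),\cW(\cC))=(m,w,n)$ if and only if $n\geq1$ or $\min\{m,w\}=1$. In particular, all $(r-1)^2$ types occur. Moreover, $\Delta_m\cap\nabla_w$ is strictly wild unless $m=w=1$.
\end{corollaryN}

The classes $\fX_i$ are the shifts of the test modules of \cite{Wo,Bi1}; such shifts are also used in \cite{BF}. The bound $s\leq s^+(\delta)$ comes from Wiedemann's idea \cite{Wi} of inserting a third vertex, which was applied to $\EKP$ in \cite{Bi3}. The argument excluding bricks refines one in \cite[\S1.3]{Bi2}, and the functor $F$ is a variant of the constructions in \cite{Ri1}. The main new ingredient is an induction that removes one test module at a time. It rests on an exact description of the levels of a general extension (Proposition \ref{step}) and on the fact that one of the two sides can always be reduced (Lemma \ref{choice}).

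\section{Preliminaries}

The characteristic of $k$ is arbitrary and all modules are finite dimensional. Let $A$ be the span of the $r$ arrows. A module $M$ consists of spaces $M_1,M_2$ and a bilinear map $A\times M_1\to M_2$, and $\dimu M=(\dim M_1,\dim M_2)$. The affine space of modules of dimension vector $\delta$ is denoted by $\rep(\delta)$. A statement holds for a \emph{general} point of an irreducible variety if it holds on a dense open subset. We write $\Ext$ for $\Ext^1$. Every extension of $N$ by $N'$ has the form $M_\xi=N'\oplus N$ with
\[ \gamma(m',m)=(\gamma m'+\xi(\gamma,m),\gamma m)\qquad(\gamma\in A,\ m'\in N_1',\ m\in N_1)\]
for a bilinear map $\xi\colon A\times N_1\to N_2'$, called a cocycle. Its class depends linearly on $\xi$.

The form $\langle(a,b),(a',b')\rangle=aa'+bb'-rab'$ computes $\dim\Hom-\dim\Ext$, and $q(\alpha):=\langle\alpha,\alpha\rangle$. One checks that $(\sigma\alpha)^*=\sigma^{-1}\alpha^*$ and
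\begin{equation}\label{ident}
\langle\alpha,\beta\rangle=\langle\sigma\alpha,\sigma\beta\rangle=\langle\beta^*,\alpha^*\rangle=-\langle\beta,\sigma^2\alpha\rangle,\qquad\langle\alpha,\sigma\alpha\rangle=0.
\end{equation}
Let $L$ be the larger root of $L^2-rL+1$ and $\rho:=L^2$. Then $L>r-1$ is irrational and $(\rho-1)^2/\rho=r^2-4$. For $\alpha=(a,b)$ put $u_\alpha:=La-b$ and $v_\alpha:=b-a/L$. These are non-zero for $0\neq\alpha\in\ZZ^2$, and
\begin{equation}\label{uv}
\langle\alpha,\beta\rangle=\frac{v_\alpha u_\beta-\rho\,u_\alpha v_\beta}{\rho-1},\qquad q(\alpha)=-u_\alpha v_\alpha.
\end{equation}

\begin{TheoremS}[Kac \cite{Kac}; see also {\cite[\S2]{Bi3} and \cite[1.2.2]{BF}}]\label{Kac}\leavevmode
\begin{enumerate}
\item The Tits form of an acyclic quiver has value $\leq1$ on the dimension vector of an indecomposable representation. If the value is $1$, this representation is determined by its dimension vector.
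\item The regular roots of $\cK_r$ are the $\delta\in\ZZ^2$ with $u_\delta,v_\delta>0$. For these $\delta$, the general module in $\rep(\delta)$ is a regular brick. Non-zero preinjective modules have $v<0$.
\end{enumerate}
\end{TheoremS}

We use the following standard facts; see \cite{Ke,Ri2,BF}. A module is regular if all its indecomposable summands are, and regular modules are closed under extensions. There are no non-zero maps from regular to preprojective modules, nor from preinjective to regular modules. The space $\Ext(X,Y)$ is naturally dual to $\Hom(Y,\tau X)$ and to $\Hom(\tau^{-1}Y,X)$. The shift functor $\sigma$, given by $(\sigma M)_1=\ker(M_1^r\to M_2)$ and $(\sigma M)_2=M_1$, is left exact. On regular modules it is an exact auto-equivalence with
\[ \dimu\sigma M=\sigma\dimu M,\qquad\sigma^2\cong\tau,\qquad D\sigma\cong\sigma^{-1}D.\]
Every indecomposable regular module has the form $Z[l]$ with $Z$ quasi-simple, and it is filtered by $Z,\tau^{-1}Z,\dots,\tau^{1-l}Z$, starting with the submodule $Z$. For $l\geq2$ the projection $Z[l]\to Z[l]/Z\cong\tau^{-1}(Z[l-1])$ is irreducible. Regular bricks over $\cK_r$ are quasi-simple \cite[9.2]{Ke}.

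A regular module $E\neq0$ is \emph{elementary} if it is not an extension of two non-zero regular modules. This property is preserved by $\sigma^{\pm1}$. The next lemma is due to Kerner.

\begin{LemmaS}[{\cite[2.1.1]{Bi1}}]\label{comp}
If $E$ is elementary and $M,N$ are regular, then the composite of non-zero maps $M\to E\to N$ is non-zero. In particular $E$ is a brick.
\end{LemmaS}

\begin{LemmaS}\label{qs}
Let $M$ be indecomposable regular and $Y\neq0$ a regular submodule such that $M/Y$ is indecomposable and $\Hom(\tau Y,M)=0$. Then $M$ is quasi-simple, or $Y$ is quasi-simple and $M\cong Y[l]$ for some $l\geq 2$.
\end{LemmaS}
\begin{proof}
Let $M=Z[l]$ with $l\geq2$. Then $\Hom(Y,M/Z)\cong\Hom(\tau Y,Z[l-1])=0$, so $Y\subseteq Z$. The irreducible map $M\to M/Z$ factors through $M\to M/Y$, which is not injective. Hence $M/Y\to M/Z$ splits, and $Y=Z$ because $M/Y$ is indecomposable.
\end{proof}

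\section{Socle level and radical level}

\subsection{A chain of test modules}
For $1\leq d<r$ and $U\in\Gr_d(A)$ let $X_U:=(k,A/U)$, with the obvious action. Then
\[ \Hom(X_U,M)=\{m\in M_1\mid Um=0\},\qquad\langle x_d,(a,b)\rangle=a-db.\]
By \cite[2.1.4, 2.2.2]{Bi1}, the $X_U$ are elementary and represent the isomorphism classes in $\fX_d$. We write $\Hom(\fX_i,M)=0$ if $\Hom(X,M)=0$ for all $X\in\fX_i$. Following \cite[2.3.3]{Bi1}, we take
\[ \ESP_d=\{M\mid\Hom(\fX_d,M)=0\},\qquad \ERP_d=D(\ESP_d).\]
A non-simple indecomposable module lies in $\ESP_d$ exactly if its subspace annihilated by $U$ does not depend on $U\in\Gr_d(A)$.

We have $\sigma\fX_i=\fX_{i+h}$, so all \emph{test modules} $X\in\fX_i$, $i\in\ZZ$, are elementary. From $x_d^*=\sigma x_{r-d}$ we get
\[ x_i^*=x_{2h+2-i},\qquad D\fX_i=\fX_{2h+2-i}\qquad(i\in\ZZ).\]
A statement about $\fX_i$ and regular modules may be checked for $i=d\in\{1,\dots,h\}$, by applying a power of $\sigma$. We call this \emph{normalizing} $i$.

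\begin{Lemma}\label{basic}
Let $\delta$ be a regular root, $M$ a regular module and $i,j\in\ZZ$.
\begin{enumerate}
\item $0<-q(x_i)\leq(r^2-4)/4$, and $x_i$ is not a sum of two regular roots.
\item $\langle x_i,\delta\rangle$ is strictly decreasing in $i$, and $\langle x_i,x_j\rangle$ has the sign of $j-i-h$.
\item $\Hom(\fX_i,M)=0$ implies $\Hom(\fX_{i+1},M)=0$. For $X\in\fX_i$ we have $\Hom(\fX_{i+1},X)=0$.
\item If $i>h$ and $X\in\fX_i$, then every non-zero map $X\to M$ is injective.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $(a)$, $(b)$, $(c)$ we normalize. We have $-q(x_d)=d(r-d)-1$, and regular roots have positive coordinates. This gives $(a)$. For $(b)$ use $\langle x_d-x_{d+1},(a,b)\rangle=b$ and $\langle x_{j-h},x_j\rangle=0$. Part $(c)$ is clear from the description of $\Hom(X_U,-)$.

$(d)$ For $h<i\leq2h$ we have $x_i=(i-h,1)$, and the proper factors of $X$ are injective modules \cite[2.1.4]{Bi1}. For larger $i$ apply the left exact functor $\sigma$.
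\end{proof}

It follows that the levels of a regular module $M\neq0$ are integers, and that $\Hom(\fX_i,M)=0$ if and only if $i\geq s(M)$. We have $s(\sigma M)=s(M)+h$ and $t(\sigma M)=t(M)-h$. An exact sequence $0\to M'\to M\to M''\to0$ of non-zero regular modules gives
\begin{equation}\label{ext}
s(M')\leq s(M)\leq\max\{s(M'),s(M'')\},\qquad t(M'')\leq t(M)\leq\max\{t(M'),t(M'')\}.
\end{equation}
Therefore, for $Z$ quasi-simple and $X\in\fX_i$,
\begin{equation}\label{ql}
s(Z[l])=s(Z),\qquad t(Z[l])=t(Z)+2h(l-1),\qquad s(X)=i+1,\qquad t(X)=2h+3-i.
\end{equation}

\subsection{General modules and general extensions}
Write $i=d+\nu h$ with $1\leq d\leq h$, and put $G_i:=\Gr_d(A)$. Then $\dim G_i=1-q(x_i)$. On regular modules, $\sigma$ and $\sigma^{-1}$ are given by the kernel of a surjection and the cokernel of an injection. Hence the modules $\sigma^\nu X_U$ are the fibres of a representation in vector bundles on $G_i$.

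\begin{Definition}
For a module $M$, let $H_i(M)$ be the projective variety of pairs $(U,[f])$ with $U\in G_i$ and $[f]\in\PP\Hom(\sigma^\nu X_U,M)$. Put
\[ \eta_i(M):=\dim H_i(M),\qquad e_i(\delta):=\langle x_i,\delta-x_i\rangle,\]
where $\dim\emptyset=-\infty$. Thus $\eta_i(M)<0$ means $\Hom(\fX_i,M)=0$.
\end{Definition}

The $H_i(M)$ are the fibres of a projective morphism to $\rep(\delta)$, so $\eta_i$ is upper semicontinuous. Moreover $\eta_i(M)$ depends only on the function $U\mapsto\dim\Hom(\sigma^\nu X_U,M)$, so $\eta_{i+h}(\sigma M)=\eta_i(M)$ for regular $M$. For $1\leq d\leq h$ we have
\[ H_d(M)=\{(U,[m])\in\Gr_d(A)\times\PP(M_1)\mid Um=0\},\qquad e_d(a,b)=d(r-d)+(a-1)-db.\]

\begin{Lemma}\label{gen}
Let $\delta$ be a regular root and $i\in\ZZ$.
\begin{enumerate}
\item If $\Hom(\fX_i,M)=0$ for some $M\in\rep(\delta)$, then $e_i(\delta)<0$.
\item The general $M\in\rep(\delta)$ satisfies $\eta_i(M)\leq e_i(\delta)$.
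\item $e_i(\delta)<0$ if and only if $i\geq s^-(\delta)$. The general $M\in\rep(\delta)$ has levels $(s^-(\delta),t^-(\delta))$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The conditions on $M$ in $(a)$ and $(b)$ are open and the general module is regular. So we may normalize. Let $\delta=(a,b)$.

$(a)$ The maps of rank $\leq r-d$ form a cone of codimension $d\max\{0,b-r+d\}$ in $\Hom_k(A,M_2)$. Its preimage under the linear map $M_1\to\Hom_k(A,M_2)$ is $\{0\}$. As $a>0$, we get $a\leq d(b-r+d)$, that is, $e_d(\delta)<0$.

$(b)$ For fixed $(U,[m])$, the equation $Um=0$ imposes $db$ independent linear conditions on $M$. So the variety of all triples $(M,U,[m])$ with $Um=0$ has dimension $\dim\rep(\delta)+e_d(\delta)$.

$(c)$ This follows from $(a)$, $(b)$, Lemma \ref{basic} and duality.
\end{proof}

\begin{Lemma}\label{trans}
If $E$ is elementary, then $\eta_i(E)\leq e_i(\dimu E)$ for all $i$. In particular, if $Y\in\fX_j$ and $j\leq i+h$, then $\Hom(X,Y)=0$ for general $X\in\fX_i$.
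\end{Lemma}
\begin{proof}
We normalize. The tangent space of $H_d(E)$ at $(U,[m])$ lies in the kernel of
\[ \Hom_k(U,A/U)\oplus E_1/km\to\Hom_k(U,E_2),\qquad(\varphi,m')\mapsto(\gamma\mapsto\varphi(\gamma)m+\gamma m').\]
It suffices to show that this map is onto. By the projective resolution of $X_U$, the space $\Ext(X_U,N)$ is the cokernel of $N_1\to\Hom_k(U,N_2)$. Let $f\colon X_U\to E$ correspond to $m$. Then we have to show that
\[ \Ext(X_U,f)\colon\Ext(X_U,X_U)=\Hom_k(U,A/U)\to\Ext(X_U,E)\]
is onto. Its dual is $\Hom(E,\tau X_U)\to\Hom(X_U,\tau X_U)$, $g\mapsto gf$, which is injective by Lemma \ref{comp}. The last statement follows from $\eta_i(Y)\leq\langle x_i,x_j\rangle-q(x_i)<\dim G_i$.
\end{proof}

\begin{Lemma}\label{genext}
Let $N,N'$ be regular and $i\in\ZZ$. The middle term $M$ of a general element of $\Ext(N,N')$ satisfies
\[ \eta_i(M)\leq\max\{\eta_i(N'),\ \eta_i(N)+\langle x_i,\dimu N'\rangle\}.\]
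\end{Lemma}
\begin{proof}
We normalize. Let $\dimu N'=(a',b')$ and let $\Xi$ be the space of cocycles. The set $H_d(M_\xi)\setminus H_d(N')$ consists of the pairs $(U,[m',m])$ with $m\neq0$, $Um=0$ and
\[ \gamma m'+\xi(\gamma,m)=0\quad\text{for all }\gamma\in U.\]
For fixed $U$ and $m$, these are $db'$ independent linear conditions on $(\xi,m')$. So the union of these sets over all $\xi\in\Xi$ has dimension $\eta_d(N)+\dim\Xi+a'-db'$. Its general fibre over $\Xi$ has dimension at most $\eta_d(N)+a'-db'$.
\end{proof}

Let $\cQ$ be the class consisting of all quasi-simple modules and all modules $X[l]$ with $X$ a test module. It is closed under $D$.

\begin{proposition}\label{step}
Let $s\in\ZZ$, let $N$ be indecomposable regular with $s(N)\geq s-2h$, and put $\delta:=\dimu N+x_{s-1}$. Assume that
\begin{equation}\label{hyp}
\eta_i(N)+\langle x_i,x_{s-1}\rangle<0\qquad\text{for }i=s-1,\ s.
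\end{equation}
This is automatic if $s(N)<s$.
\begin{enumerate}
\item There is $X\in\fX_{s-1}$ with $\Hom(X,N)=0\neq\Ext(N,X)$.
\item For any such $X$, the middle term of a general extension $0\to X\to M\to N\to0$ lies in $\cQ$ and satisfies
\[ s(M)=s,\qquad t(M)=\max\{t(N),t^-(\delta)\}.\]
For each $j\in\ZZ$, the general extension also satisfies $\eta_j(DM)\leq\max\{\eta_j(DN),e_j(\delta^*)\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(a)$ The condition $\Ext(N,X)\neq0$ means $\Hom(\tau^{-1}X,N)\neq0$. It holds for some $X\in\fX_{s-1}$ because $s(N)\geq s-2h$. If $s(N)<s$, we are done. Otherwise there is a non-zero map $X'\to N$ with $X'\in\fX_{s-1}$. By \eqref{hyp} we have $\eta_{s-1}(N)<\dim G_{s-1}$, so $\Hom(X,N)=0$ for some $X\in\fX_{s-1}$. Lemma \ref{basic}$(b)$ gives $\Hom(\tau^{-1}X,X')\neq0$, and Lemma \ref{comp} gives $\Hom(\tau^{-1}X,N)\neq0$.

$(b)$ An idempotent of $\End(M)$ preserves $X$, and induces $0$ or $1$ on each of $X$ and $N$. The two values agree because the sequence does not split. Hence $M$ is indecomposable. Lemma \ref{genext}, together with $\eta_s(X)<0$ and \eqref{hyp}, gives $\eta_s(M)<0$. Thus $s(M)=s$. In particular $\Hom(\tau X,M)=0$, and $M\in\cQ$ by Lemma \ref{qs}.

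Now apply Lemma \ref{genext} to $0\to DN\to DM\to DX\to0$. By Lemma \ref{trans},
\[ \eta_j(DX)+\langle x_j,\dimu DN\rangle\leq e_j(\delta^*),\]
which proves the bound on $\eta_j(DM)$. For $j=\max\{t(N),t^-(\delta)\}$ it shows $t(M)\leq j$. The reverse inequality follows from \eqref{ext} and Lemma \ref{gen}.
\end{proof}

\section{Dimension vectors}

\subsection{Necessary conditions}
By Lemma \ref{basic}$(b)$, the inequality $s\leq s^+(\delta)$ is equivalent to $\langle\delta-x_{s-1},\delta\rangle\leq0$. By \eqref{ident}, all vectors $\delta$ satisfy
\begin{equation}\label{inv}
\langle\delta'-x_{i-2h},\delta'\rangle=\langle\delta-x_i,\delta\rangle,\qquad\text{where }\delta':=\delta-x_i.
\end{equation}

\begin{Lemma}\label{peel}
Let $\delta$ be a regular root and $s^-(\delta)<s\leq s^+(\delta)$. Then $\delta':=\delta-x_{s-1}$ is a regular root with $|q(\delta')|<|q(\delta)|$ and $s-2h\leq s^+(\delta')$.
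\end{Lemma}
\begin{proof}
Put $x:=x_{s-1}$. We have $\langle x,\delta'\rangle<0$ and $\langle\delta',\delta\rangle\leq0$, that is,
\[ v_xu_{\delta'}<\rho\,u_xv_{\delta'},\qquad v_{\delta'}u_\delta\leq\rho\,u_{\delta'}v_\delta.\]
If $v_{\delta'}\leq0$, then $u_{\delta'}<0$. So $-\delta'$ is a regular root, and $x=\delta+(-\delta')$ contradicts Lemma \ref{basic}$(a)$. Hence $v_{\delta'}>0$, and then $u_{\delta'}>0$. The other claims follow from \eqref{uv} and \eqref{inv}.
\end{proof}

For $s\leq s^+(\delta)$ put $\delta_0:=\delta$ and $s_l:=s-2hl$, and let $\delta_{l+1}:=\delta_l-x_{s_l-1}$ as long as $s_l>s^-(\delta_l)$. By the lemma this produces a finite sequence $\delta_0,\dots,\delta_\ell$ of regular roots, the \emph{chain} of $(\delta,s)$. By definition,
\[ T(\delta,s)=\max_{0\leq l\leq\ell}t^-(\delta_l).\]

\begin{Lemma}\label{three}
Let $M$ be indecomposable regular of dimension vector $\delta$, and let $X\in\fX_i$ with $\Hom(X,M)\neq0$. Then $\langle\delta-x_i,\delta\rangle\leq0$. If equality holds, then $M$ is determined up to isomorphism by $\delta$ and $X$.
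\end{Lemma}
\begin{proof}
We normalize, so that $X=X_U$ and $Um=0$ for some $0\neq m\in M_1$. Choose a basis of $A$ extending one of $U$. Consider the quiver with one arrow $1\to3$, with $d$ arrows $3\to2$ and with $r-d$ arrows $1\to2$. Placing $M_1/km$ at the vertex $3$ gives a representation $\widetilde M$ of this quiver, from which $M$ can be recovered. Since $M_1\to M_1/km$ is onto, $\End(\widetilde M)$ is a subalgebra of $\End(M)$. So $\widetilde M$ is indecomposable. For $\delta=(a,b)$ its Tits form has the value
\[ a^2+(a-1)^2+b^2-a(a-1)-d(a-1)b-(r-d)ab=1+\langle\delta-x_d,\delta\rangle.\]
Now apply Theorem \ref{Kac}$(a)$.
\end{proof}

\begin{proposition}\label{nec}
The dimension vector $\delta$ and the levels $(s,t)$ of an indecomposable regular module $M$ satisfy $(*)$.
\end{proposition}
\begin{proof}
Lemma \ref{three} gives $s\leq s^+(\delta)$. By duality it remains to show $t\geq t^-(\delta_l)$ for all members of the chain of $(\delta,s)$. Replacing $M$ by $\sigma M$ replaces $\delta_l$ by $\sigma\delta_l$ and lowers both sides by $h$. So we may assume $s_l-1>h$ for all $l\leq\ell$.

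We construct factor modules $M^l$ of $M$ with $\dimu M^l=\delta_l$, such that every indecomposable summand of $M^l$ is preinjective, or regular of socle level $\geq s_l$. Put $M^0:=M$, and suppose that $M^l$ is given with $l<\ell$. Since $v_{\delta_l}>0$, the module $M^l$ has an indecomposable regular summand $Z$. By Lemma \ref{basic}$(d)$, $Z$ has a submodule $X\in\fX_{s_l-1}$. Put $M^{l+1}:=M^l/X$. An indecomposable summand $Z'$ of $Z/X$ satisfies $\Ext(Z',X)\neq0$, as it would otherwise split off from $Z$. Thus $\Hom(\tau^{-1}X,Z')\neq0$, and $Z'$ is preinjective or regular with $s(Z')\geq s_{l+1}$.

Since $DM^l\subseteq DM$, we have $\Hom(\fX_t,DM^l)=0$. Lemma \ref{gen} gives $t\geq t^-(\delta_l)$.
\end{proof}

\subsection{Construction of modules}
We first attain the lower bound $T(\delta,s)$.

\begin{proposition}\label{low}
Let $\delta$ be a regular root, $s\leq s^+(\delta)$, and let $J\subseteq\ZZ$ be finite. There is $M\in\cQ$ with $\dimu M=\delta$,
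\[ s(M)=\max\{s,s^-(\delta)\},\qquad t(M)=T(\delta,s),\qquad\eta_j(DM)\leq\max_{0\leq l\leq\ell}e_j(\delta_l^*)\quad(j\in J).\]
\end{proposition}
\begin{proof}
We use induction on the length $\ell$ of the chain. For $\ell=0$ take a general module. For $\ell=1$ let $N\in\rep(\delta_1)$ be general. Then $s(N)=s^-(\delta_1)\geq s-2h$, and for $i=s-1,s$ Lemma \ref{gen} gives
\[ \eta_i(N)+\langle x_i,x_{s-1}\rangle\leq e_i(\delta)<0.\]
For $\ell\geq2$ let $N$ be the module obtained for $(\delta_1,s-2h)$, so that $s(N)=s-2h$. In both cases Proposition \ref{step} yields $M$.
\end{proof}

The next lemma allows us to shorten a triple $(\delta,s,t)$ on one side without violating the upper bound on the other side.

\begin{Lemma}\label{choice}
Let $x,y\in\{x_i\mid i\in\ZZ\}$ and $n\in\ZZ^2$. Assume that $n+y$ is a regular root and that
\[ \langle x,n\rangle<0,\qquad\langle n,y\rangle<0,\qquad\langle n+y,n+y+x\rangle\leq0.\]
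Then $\langle n,n+x\rangle\leq0$ or $\langle n+y,n\rangle\leq0$.
\end{Lemma}
\begin{proof}
By \eqref{uv} we have $v_xu_n<\rho\,u_xv_n$ and $v_nu_y<\rho\,u_nv_y$. So $u_n$ and $v_n$ are both positive or both negative. In the second case $y=(n+y)+(-n)$ contradicts Lemma \ref{basic}$(a)$. Hence $n$ is a regular root, and $u_nv_n\geq1$.

Put $\lambda:=u_x/(\rho-1)$ and $\mu:=\rho v_x/(\rho-1)$. Then $\lambda\mu=-q(x)/(r^2-4)\leq1/4$ and
\[ f(\alpha):=\langle\alpha,\alpha+x\rangle=(\lambda-u_\alpha)v_\alpha-\mu u_\alpha.\]
Suppose that $f(n)\geq1$ and $\langle n+y,n\rangle>0$. The first inequality gives $(\lambda-u_n)v_n>1$. In particular $\lambda>u_n$, and so $\mu<1/(4u_n)\leq v_n/4$. The second inequality gives $v_y>(\rho-1)v_n$, by \eqref{uv}. Since $\rho-1>r^2-4\geq5$, it follows that $v_n+\mu<v_y$ and $(\lambda-u_n)v_y>r^2-4$. Therefore
\[ f(n+y)=f(n)+(\lambda-u_n)v_y-u_y(v_n+\mu+v_y)>(r^2-4)-2u_yv_y.\]
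The right side is positive by Lemma \ref{basic}$(a)$. This contradicts $f(n+y)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
$(a)$ Necessity is Proposition \ref{nec}. Conversely, assume $(*)$. We show by induction on $|q(\delta)|$ that some $M\in\cQ$ has dimension vector $\delta$ and levels $(s,t)$. If $t=T(\delta,s)$ or $s=S(\delta,t)$, this is Proposition \ref{low} or its dual. So let
\[ s>S(\delta,t)\geq s^-(\delta),\qquad t>T(\delta,s)\geq t^-(\delta).\]
Put $x:=x_{s-1}$, $y:=x_{t-1}^*$ and $n:=\delta-x-y$. By Lemma \ref{peel}, $\delta-x$ and $\delta-y$ are regular roots. Moreover $s>s^-(\delta-y)$ and $t>t^-(\delta-x)$, which means $\langle x,n\rangle<0$ and $\langle n,y\rangle<0$. Lemma \ref{choice} now says that $s\leq s^+(\delta-y)$ or $t\leq t^+(\delta-x)$. By duality we may assume the latter. Put $\delta':=\delta-x$.

It suffices to find an indecomposable $N$ with $\dimu N=\delta'$, $s(N)\geq s-2h$ and $t(N)=t$ that satisfies \eqref{hyp}. Indeed, Proposition \ref{step} then gives $M\in\cQ$ with $s(M)=s$ and $t(M)=\max\{t,t^-(\delta)\}=t$.

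\emph{Case 1: $s-2h\geq S(\delta',t)$.} We have $s-2h\leq s^+(\delta')$ and $t\geq T(\delta,s)\geq T(\delta',s-2h)$. So $(\delta',s-2h,t)$ satisfies $(*)$, and induction provides $N$ with levels $(s-2h,t)$.

\emph{Case 2: $s-2h<S(\delta',t)$.} For all $l\geq0$ put
\[ y_l:=x_{t-1-2hl}^*=x_{2h+3-t+2hl},\qquad\beta_l:=\delta-y_0-\dots-y_{l-1}.\]
The chain of $(\delta^*,t)$ is $\beta_0^*,\dots,\beta_\ell^*$, where $\ell$ is the least $l$ with $\langle\beta_l-y_l,y_l\rangle\geq0$. The chain of $(\delta'^*,t)$ is $(\beta_0-x)^*,\dots,(\beta_{\ell'}-x)^*$, where $\ell'$ is the least $l$ with $\langle\beta_l-x-y_l,y_l\rangle\geq0$. The dual of Proposition \ref{low} provides $N$ with $t(N)=t$, $s(N)=S(\delta',t)>s-2h$ and
\[ \eta_i(N)+\langle x_i,x\rangle\leq\max_{0\leq l\leq\ell'}e_i(\beta_l)\qquad(i=s-1,s).\]
For $l\leq\ell$ we have $e_i(\beta_l)<0$, because $i\geq S(\delta,t)\geq s^-(\beta_l)$. If $\ell'>\ell$, then the definitions of $\ell$ and $\ell'$ give $\langle x,y_\ell\rangle>0$. By Lemma \ref{basic}$(b)$ this implies $\langle x_i,y_l\rangle\geq0$ for all $i\leq s$ and $l\geq\ell$. Hence $e_i(\beta_l)\leq e_i(\beta_\ell)<0$ for $l\geq\ell$, and \eqref{hyp} holds.

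$(b)$ If the module $M\in\cQ$ just constructed is not quasi-simple, then $M\cong X[l]$ with $l\geq2$, and $X\in\fX_{s-1}$ by \eqref{ql}. So $\delta$ has the stated form. Conversely, if $\delta$ has this form, then repeated use of \eqref{inv} gives $\langle\delta-x_{s-1},\delta\rangle=0$. Any indecomposable $M$ with $\dimu M=\delta$ and $s(M)=s$ receives a non-zero map from some $X\in\fX_{s-1}$. So does $X[l]$, and Lemma \ref{three} gives $M\cong X[l]$.
\end{proof}

\subsection{Applications}

\begin{corollary}\label{interval}
The socle levels of the indecomposable modules of a regular root $\delta$ are exactly the integers in $[s^-(\delta),s^+(\delta)]$. There is an indecomposable module of dimension vector $\delta$ with levels $(s^+(\delta),t^+(\delta))$.
\end{corollary}
\begin{proof}
The first claim follows from Propositions \ref{nec} and \ref{low}. These also show $T(\delta,s^+(\delta))\leq t^+(\delta)$, and dually $S(\delta,t^+(\delta))\leq s^+(\delta)$. So Theorem A applies.
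\end{proof}

\begin{corollary}\label{strata}
Let $2\leq d<r$ and $a,b\geq1$. Then $\Delta_d$ contains an indecomposable module of dimension vector $(a,b)$ if and only if $q(a,b)+(d-1)b\leq a\leq d(b-r+d)$.
\end{corollary}
\begin{proof}
Preprojective modules lie in $\ESP_1$. A preinjective module of dimension vector $(a,b)$ has $\langle x_d,(a,b)\rangle=a-db>0$, so it is not in $\ESP_d$. Thus the indecomposable modules in $\Delta_d$ are the indecomposable regular modules with $s(M)=d$. The two inequalities also force $(a,b)$ to be a regular root: the right one gives $a<Lb$, and $b>La$ would give $q(a,b)>0$ and contradict the left one. For a regular root they say $d\leq s^+(a,b)$ and $s^-(a,b)\leq d$.
\end{proof}

\begin{example}
The set of pairs in Theorem A need not be a rectangle. Let $r=3$ and $\delta=(3,3)$. Then $x_1,x_2,x_3=(1,2),(1,1),(2,1)$, and $s^-(\delta)=t^-(\delta)=2$, $s^+(\delta)=t^+(\delta)=4$. For $s=2,3,4$ one finds $T(\delta,s)=2,2,4$. So the levels that occur are $(2,2)$, $(2,3)$, $(3,2)$, $(3,3)$ and $(4,4)$. The last pair belongs only to modules of quasi-length $2$.
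\end{example}

\section{Wild representation type}

\subsection{Wildness of the strata}

\begin{Lemma}\label{bounds}
A regular module $M\neq0$ with levels $(s,t)$ satisfies $s+t\geq3$. If $M$ is a brick, then $s+t\leq3h+4=3r-2$.
\end{Lemma}
\begin{proof}
Let $X\in\fX_s$. Lemma \ref{gen} gives $\langle x_s,\dimu M\rangle<q(x_s)<0$. Hence $\Ext(X,M)\neq0$, that is, $\Hom(M,\tau X)\neq0$. Since $D\tau X\in\fX_{2-s}$, we get $t>2-s$.

There are non-zero maps $M\to Y$ and $X'\to M$ with $Y\in\fX_{2h+3-t}$ and $X'\in\fX_{s-1}$. If $s+t>3h+4$, then Lemma \ref{basic}$(b)$ provides a non-zero map $Y\to X'$. By Lemma \ref{comp} the composite $M\to Y\to X'\to M$ is non-zero. If it were invertible, then $Y\cong M\cong X'$, although $2h+3-t<s-1$. So $M$ is not a brick.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $s+t\geq3$. By Lemma \ref{bounds} it remains to construct $F$; if $F$ is fully faithful, it sends one-dimensional modules to bricks. Choose integers $s_0,t_0$ with $s_0+t_0=3$ as follows. If $4\leq s+t\leq3h+4$, we require
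\[ 1\leq s-s_0\leq2h,\qquad0\leq t-t_0\leq2h,\]
which is possible since $3h+1\leq4h$. In all other cases we put $t_0:=t$.

\emph{Step 1: two orthogonal bricks.} Let $n:=c(x_{s_0+h-1}+x_{s_0+h})$, where $c$ is large in terms of $s$ and $t$. Lemma \ref{basic}$(b)$ gives $\langle x_{s_0-1},n\rangle\geq c$ and $\langle x_{s_0},n\rangle\leq-c$. The same holds for $t_0$ and $n^*=c(x_{t_0+h-1}+x_{t_0+h})$. So for each fixed $z\in\ZZ^2$ and large $c$,
\begin{equation}\label{large}
s^-(n+z)=s_0,\qquad t^-(n+z)=t_0.
\end{equation}
We use this for finitely many $z$, which do not depend on $c$.

By Lemma \ref{trans}, there are direct sums $N,N'$ of test modules, both of dimension vector $n$, with $\Hom(N,N')=0$. This condition is open. Hence a general pair $(N,N')\in\rep(n)^2$ consists of bricks with levels $(s_0,t_0)$ and $\Hom(N,N')=0=\Hom(N',N)$. Fix such a pair. We have $\dim\Ext(N',N)=-q(n)\geq3$. For every $X\in\fX_i$ with $s_0\leq i<s_0+2h$ and $P\in\{N,N'\}$,
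\begin{equation}\label{orth}
\Hom(X,P)=0=\Hom(P,X),\qquad\Ext(X,P)\neq0\neq\Ext(P,X).
\end{equation}
Indeed, the first part follows from the levels of $P$, and the second from $\langle x_i,n\rangle<0$ and $\langle n,x_i\rangle=-\langle x_{i-2h},n\rangle<0$.

\emph{Step 2: raising the levels.} Consider the integers $j\leq s$ with $j\equiv s\pmod{2h}$. Put $B_j:=N$ for $j\leq s_0$. For $j>s_0$, Proposition \ref{step} and \eqref{large} give successively non-split sequences
\[ 0\to X_j\to B_j\to B_{j-2h}\to0,\qquad X_j\in\fX_{j-1},\]
with $B_j$ indecomposable of levels $(j,t_0)$. If $t=t_0$, put $B':=N'$. Otherwise $s+t\leq3h+4$, and Lemma \ref{trans} provides $Y\in\fX_{2h+3-t}$ with $\Hom(Y,X_s)=0$. By \eqref{orth} and the dual of Proposition \ref{step}, there is a non-split sequence $0\to N'\to B'\to Y\to0$ such that $B'$ has levels $(s_0,t)$. A non-split extension of two orthogonal bricks is a brick, so $B'$ is a brick.

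The kernel of the projection $\pi\colon B_j\to N$ is filtered by test modules of index $\geq s_0$. Therefore $\Hom(B_j,N)=k\pi$ and $\Hom(B_j,N')=0$. If $Y$ is present, then $\Hom(B_j,Y)=0$ because $t(B_j)<t$. Thus
\[ \Hom(B_j,B')=0,\qquad\pi\circ\rad\End(B_j)=0.\]
If $s+t\leq3h+4$, then \eqref{orth} and the choice of $Y$ show in addition that $B_s$ is a brick and $\Hom(B',B_s)=0$.

\emph{Step 3: the functor.} The map $\Ext(B',B_s)\to\Ext(N',N)$ is onto, as $\cK_r$ is hereditary. Choose cocycles $\xi_0,\xi_1,\xi_2$ for $\Ext(B',B_s)$ whose images $\bar\xi_0,\bar\xi_1,\bar\xi_2$ in $\Ext(N',N)$ are linearly independent. For $V\in\modd R$ let
\[ 0\to B_j\otimes V\to F_j(V)\to B'\otimes V\to0\]
be given by the cocycle $\xi_0\otimes1+\xi_1\otimes z_1+\xi_2\otimes z_2$, composed with the projection $B_s\to B_j$. Each $F_j$ is an exact faithful functor. Put $F:=F_s$. By \eqref{ext}, $F(V)\in\cL(s,t)$ for $V\neq0$.

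Let $\varphi\colon F_j(V)\to F_j(W)$ be a homomorphism. Since $\Hom(B_j,B')=0$, it maps $B_j\otimes V$ into $B_j\otimes W$. Modulo $\rad\End(B_j)\otimes\Hom_k(V,W)$, its restriction is $1\otimes g$ for some linear map $g$. On the factor modules it induces $1\otimes g'$. The compatibility of $\varphi$ with the two extension classes, projected to $\Ext(N',N)\otimes\Hom_k(V,W)$, reads
\[ \bar\xi_0\otimes g+\bar\xi_1\otimes gz_1+\bar\xi_2\otimes gz_2=\bar\xi_0\otimes g'+\bar\xi_1\otimes z_1g'+\bar\xi_2\otimes z_2g'.\]
Hence $g=g'$ is $R$-linear. The assignment $\varphi\mapsto g$ respects composition and identities, and an endomorphism with $g=0$ is nilpotent. So $F_j$ preserves indecomposability, and $F_j(V)\cong F_j(W)$ implies $V\cong W$. If $s+t\leq3h+4$ and $j=s$, then $\varphi-F(g)$ factors through a map $B'\otimes V\to B_s\otimes W$, and is therefore zero. In this case $F$ is full.

\emph{Step 4: position in the components.} Let $V$ be indecomposable. If $s+t=3$, then $F(V)$ is quasi-simple by \eqref{ql} and Lemma \ref{bounds}. Otherwise $s>s_0$, and $F(V)/(X_s\otimes V)=F_{s-2h}(V)$ is indecomposable. By Lemma \ref{qs}, $F(V)$ is quasi-simple or isomorphic to $X_s[l]$. In the second case \eqref{ql} gives $s+t=2hl+4$, so $\dim F(V)$ is bounded in terms of $s$ and $t$. This is impossible for large $c$. Finally, two quasi-simple modules of the same socle level in one component are isomorphic, since $s(\tau M)=s(M)+2h$.
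\end{proof}

\subsection{Types of regular components}
Let $M$ be a quasi-simple module with levels $(s,t)$ in a component $\cC$. Let $\bar m,\bar w\in\{2,\dots,2h+1\}$ be the residues of $s,t$ modulo $2h$. By \eqref{ql}, $m(\cC)=\bar m$ if $\bar m\leq h+1$, and $m(\cC)=1$ otherwise. In the same way $\bar w$ determines $w(\cC)$. The width is the number of $\nu\in\ZZ$ with $s+2h\nu\geq2$ and $t-2h\nu\geq2$. As $s+t\geq3$, we obtain
\begin{equation}\label{width}
\cW(\cC)=\Big\lfloor\frac{s-2}{2h}\Big\rfloor+\Big\lfloor\frac{t-2}{2h}\Big\rfloor+1,\qquad s+t=\bar m+\bar w+2h(\cW(\cC)-1).
\end{equation}
Theorem A thus lists, for each $\delta$, the triples $(m,w,\cW)$ of all components with a quasi-simple module of dimension vector $\delta$. For instance, if $\delta$ is not of the form $\dimu X[l]$ with $X$ a test module and $l\geq2$, then by Corollary \ref{interval} the largest width among them is given by \eqref{width} with $(s,t)=(s^+(\delta),t^+(\delta))$.

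\begin{corollary}
Let $1\leq m,w<r$ and $n\geq0$.
\begin{enumerate}
\item A regular component with $(m(\cC),w(\cC),\cW(\cC))=(m,w,n)$ exists if and only if $n\geq1$ or $\min\{m,w\}=1$. In this case the isomorphism classes of indecomposable $R$-modules inject into the set of these components.
\item $\Delta_m\cap\nabla_w$ is strictly wild unless $m=w=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
$(a)$ By Theorem B and \eqref{width}, a triple $(\bar m,\bar w,n)$ occurs if and only if $\bar m+\bar w+2h(n-1)\geq3$, and then $F$ provides the injection. The inequality always holds for $n\geq1$. For $n=0$ it reads $\bar m+\bar w\geq2h+3$. This fails if $\bar m,\bar w\leq h+1$, and it holds if one of them equals $2h+1$.

$(b)$ We have $\cL(m,w)\subseteq\Delta_m\cap\nabla_w$ and $3\leq m+w\leq3r-2$.
\end{proof}

\subsection{The module category of $E_r$}
Assume that $k$ has characteristic $p>0$. The functor $\mathfrak F\colon\modd\cK_r\to\modd kE_r$ of \cite{Wo} lets $g_i-1$ act as the $i$-th arrow, where $g_1,\dots,g_r$ generate $E_r$. It induces a bijection between the isomorphism classes of non-simple indecomposable $\cK_r$-modules and those of indecomposable $kE_r$-modules of Loewy length $2$, and $\rad\mathfrak F(M)=M_2$. Such an $M$ lies in $\ESP_d$ if and only if $\mathfrak F(M)$ has the equal $d$-socle property \cite[4.2.1]{Bi1}. Corollary \ref{strata} therefore gives:

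\begin{corollary}
Let $2\leq d<r$ and $a,b\geq1$. The following are equivalent.
\begin{enumerate}
\item There is an indecomposable $kE_r$-module of Loewy length $2$, with top of dimension $a$ and radical of dimension $b$, that has the equal $d$-socle property but not the equal $(d-1)$-socle property.
\item $a^2+b^2-rab+(d-1)b\leq a\leq d(b-r+d)$.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{CFP}

\bibitem[Bi1]{Bi1} D. Bissinger, \emph{Representations of constant socle rank for the Kronecker algebra}, arXiv:1610.01377. Statement numbers refer to the preprint.

\bibitem[Bi2]{Bi2} D. Bissinger, \emph{Representations of regular trees and invariants of AR-components for generalized Kronecker quivers}, arXiv:1702.04206.

\bibitem[Bi3]{Bi3} D. Bissinger, \emph{Dimension vectors with the equal kernels property}, arXiv:2003.07175.

\bibitem[BF]{BF} D. Bissinger and R. Farnsteiner, \emph{Representations of Kronecker quivers and Steiner bundles on Grassmannians}, arXiv:2403.00079.

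\bibitem[CFP]{CFP} J. F. Carlson, E. M. Friedlander and J. Pevtsova, \emph{Representations of elementary abelian $p$-groups and bundles on Grassmannians}, Adv. Math. \textbf{229} (2012), 2985--3051.

\bibitem[CFS]{CFS} J. F. Carlson, E. M. Friedlander and A. Suslin, \emph{Modules for $\ZZ/p\times\ZZ/p$}, Comment. Math. Helv. \textbf{86} (2011), 609--657.

\bibitem[Ka]{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, I: Invent. Math. \textbf{56} (1980), 57--92; II: J. Algebra \textbf{78} (1982), 141--162.

\bibitem[Ke]{Ke} O. Kerner, \emph{Representations of wild quivers}, in: Representation theory of algebras and related topics, CMS Conf. Proc. \textbf{19} (1996), 65--107.

\bibitem[Ri1]{Ri1} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[Ri2]{Ri2} C. M. Ringel, \emph{The elementary $3$-Kronecker modules}, arXiv:1612.09141.

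\bibitem[Wi]{Wi} M. Wiedemann, \emph{Quiver representations of maximal rank type and an application to representations of a quiver with three vertices}, Bull. London Math. Soc. \textbf{40} (2008), 479--492.

\bibitem[Wo]{Wo} J. Worch, \emph{Categories of modules for elementary abelian $p$-groups and generalized Beilinson algebras}, J. London Math. Soc. \textbf{88} (2013), 649--668.

\end{thebibliography}

\end{document}
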